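\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Lr}{\mathcal{L}_{\mathit{ring}}}
\newcommand{\Lal}{\mathcal{L}_{\mathit{alg}}}
\newcommand{\Lg}{\mathcal{L}_{\mathit{group}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\NZ}{NZ}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Int}{Int}
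\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}

\title{The Diophantine problem in finitely presented rings and algebras via bilinear forms of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which finitely presented rings have a decidable Diophantine problem. Rings are not assumed to be associative, commutative or unitary, and presentations are taken in this class. If the square $A^2$ of a finitely presented ring $A$ is a torsion group, then there is an algorithm for systems of equations in $A$. Otherwise $\Z$ is interpretable in $A$ by systems of equations, and no such algorithm exists. This extends a theorem of Garreta, Miasnikov and Ovchinnikov on rings with finitely generated additive group.

For finitely presented algebras over a finitely generated commutative ring $\Lambda$ we prove the corresponding undecidability theorem in the pure language of rings. We show that its converse holds for all such algebras precisely when every maximal ideal of $\Lambda$ is locally principal.

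The undecidability passes to every algebra that maps onto one of these, with no assumption on its size or on the kernel. The reason is a general result on bilinear maps: a single bilinear form of finite rank is enough to encode arithmetic. The same method reduces Hilbert's tenth problem over a global field to the Diophantine problem of any infinite, finitely generated, stably Noetherian associative ring.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is about systems of polynomial equations in rings and algebras that need not be finitely generated as modules. For finitely presented rings we give a necessary and sufficient condition for such systems to be decidable. We also prove undecidability in large classes of rings that satisfy no finiteness condition.

The \emph{Diophantine problem} $\D(R)$ of a structure $R$ is the problem of deciding whether a finite system of equations with constants from $R$ has a solution in $R$. A \emph{global field} is a finite extension of $\Q$ or of $\F_p(t)$.

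The problem $\D(\Z)$ is undecidable by the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Mat}. Denef \cite{Den} proved the same for polynomial rings over finite fields, and Shlapentokh \cite{Sh93} for rings of integers of global function fields. Rings of algebraic integers were settled recently by Koymans and Pagano \cite{KP} and by Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}. By a reduction of Eisentr\"ager \cite{EisT}, this covers all infinite finitely generated associative commutative unitary rings. Outside the commutative case, undecidability is known for several kinds of free rings and algebras, by work of Roman'kov \cite{Rom} and of Kharlampovich and Myasnikov \cite{KM,KM2}. Word problems and elementary theories of non-associative algebras and rings given by relations were studied by Zhukov \cite{Zh} and Vazhenin \cite{Vaz90,Vaz91}.

The closest earlier work is that of Garreta, Miasnikov and Ovchinnikov \cite{GMO}. As there, \emph{rings and algebras may be non-associative, non-commutative and non-unitary}. We write $\Lambda$ for a finitely generated associative commutative unitary ring, and $R^2$ for the submodule spanned by all products in a $\Lambda$-algebra $R$. The language of rings is $\Lr$, and $\Lal$ has in addition a function for multiplication by each element of $\Lambda$. Theorems 1.1 and 1.2 of \cite{GMO} concern algebras $R$ that are finitely generated as $\Lambda$-modules. If $R^2$ is infinite, they give an interpretation by systems of equations (an \emph{e-interpretation}) of a ring of integers of a global field in $(R;\Lal)$. In view of \cite{KP,ABHS}, the problem $\D(R;\Lal)$ is then undecidable. If $R^2$ is finite, they reduce $\D(R;\Lal)$ to linear equations.

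\medskip

We now state our results. An algebra is \emph{finitely presented} if it is the quotient of a free non-associative algebra of finite rank by a finitely generated ideal. Every $\Lambda$-algebra that is finitely generated as a module is finitely presented, by its module relations and its multiplication table. So are finite free products of such algebras and of free algebras of finite rank, and their quotients by finitely many further relations.

\begin{theorem}\label{t:rings}
For a finitely presented ring $A$ the following are equivalent.
\begin{enumerate}
\item $A^2$ is not a torsion group.
\item $(\Z;\Lr)$ is e-interpretable in $(A;\Lr)$.
\item $\D(A;\Lr)$ is undecidable.
\end{enumerate}
\end{theorem}

This is the case $\Lambda=\Z$ of a result on algebras. Call $\Lambda$ \emph{locally principal} if $\dim_{\Lambda/\m}\m/\m^2\leq 1$ for all maximal ideals $\m$. Dedekind domains and their quotients have this property.

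\begin{theorem}\label{t:algebras}
Let $R$ be a finitely presented $\Lambda$-algebra, and let $I=\Ann_\Lambda(R^2)$.
\begin{enumerate}
\item If $\Lambda/I$ is infinite, then $(\Z;\Lr)$ is e-interpretable in $(R;\Lr)$, and $\D(R;\Lr)$ is undecidable. If in addition $\Lambda$ has positive characteristic, then some $(\F_p[t];\Lr)$ is e-interpretable in $(R;\Lr)$.
\item If $\Lambda/I$ is finite, and if $\Lambda$ is locally principal or $R$ is finitely generated as a module, then $\D(R;\Lal)$ is decidable.
\end{enumerate}
\end{theorem}

When $R$ is finitely generated as a module, $\Lambda/I$ is infinite exactly when $R^2$ is. Thus Theorem \ref{t:algebras} contains Theorems 1.1 and 1.2 of \cite{GMO}. Even in that case it is stronger, since Item 1 does not use multiplication by scalars. The next result shows that the dichotomy extends neither to other rings $\Lambda$ nor to finitely generated rings.

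\begin{theorem}\label{t:sharp}
\leavevmode
\begin{enumerate}
\item If $\Lambda$ is not locally principal, there is a finitely presented $\Lambda$-algebra $R$ such that $\Lambda/\Ann_\Lambda(R^2)$ is finite and $\D(R;\Lr)$ is undecidable.
\item There is a torsion-free ring $A$ on one generator such that $A^2\neq0$ and $\D(A;\Lr)$ is decidable.
\end{enumerate}
\end{theorem}

In the other direction, $\F_p[t]$ is a finitely generated torsion ring with undecidable Diophantine problem.

Undecidability does not in general pass from a quotient to the original structure. For the algebras above it always does.

\begin{theorem}\label{t:covers}
Let $\widetilde R$ be any $\Lambda$-algebra having a finitely presented quotient $R$ with $\Lambda/\Ann_\Lambda(R^2)$ infinite. Then $\D(\Z)$ is Karp-reducible to $\D(\widetilde R;\Lr)$, which is therefore undecidable.
\end{theorem}

Theorem 1.5 of \cite{GMO} treats certain quotients of finitely generated algebras, under a hypothesis (left-normed generation) that makes the kernel definable. For undecidability, Theorem \ref{t:covers} removes both that hypothesis and finite generation. Its proof also gives the following.

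\begin{corollary}\label{c:linear}
Let $A$ be a finitely generated ring, and let $\phi$ be a ring homomorphism from $A$ to a finite-dimensional algebra over a field of characteristic zero, with $\phi(A^2)\neq0$. Then $\D(A;\Lr)$ is undecidable.
\end{corollary}

All the results so far are unconditional. The next two involve global fields rather than their rings of integers. The Diophantine problem of a global function field is known to be undecidable. For number fields we shall refer to the statement
\begin{equation}\tag{NF}
\text{$\Z$ is definable by a system of equations in every number field.}
\end{equation}
This is announced in a preprint of Bhargava and Burungale \cite{BB}, whose version of 5 December 2026 treats totally real fields. Since it is very recent, we keep (NF) as an explicit hypothesis.

An associative unitary ring $S$ is \emph{stably Noetherian} if $S\otimes_\Z L$ is right Noetherian for every field $L$. Examples are finitely generated fields, Weyl algebras over such fields and their division rings of fractions, and Noetherian Artin--Schelter regular algebras over finite fields; see \cite{Rog}.

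\begin{theorem}\label{t:noeth}
Let $\phi:R\to S$ be a homomorphism of associative unitary rings, with $S$ stably Noetherian. Suppose that some element of $\phi(R)$ generates an infinite unitary subring. This holds, for instance, if $\phi$ is onto and $S$ is infinite and finitely generated. Then $\D(k)$ is Karp-reducible to $\D(R;\Lr)$ for some global field $k$. The problem $\D(R;\Lr)$ is undecidable if $S$ has positive characteristic, and under \textup{(NF)} it is undecidable in all cases.
\end{theorem}

\begin{theorem}\label{t:rank}
Assume \textup{(NF)}, and let $A$ be any ring.
\begin{enumerate}
\item If $A\otimes\Q$ is finite-dimensional and $A^2$ is not a torsion group, then $(\Z;\Lr)$ is e-interpretable in $(A;\Lr)$.
\item If there is a ring homomorphism $\phi$ from $A$ to a finite-dimensional algebra over a finitely generated field of characteristic zero, with $\phi(A^2)\neq0$, then $\D(A;\Lr)$ is undecidable.
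\end{enumerate}
\end{theorem}

We do not classify the rings that are finitely presented only within the variety of associative rings or of Lie rings. We also do not know whether ``stably'' can be omitted from Theorem \ref{t:noeth} when $R=S$ is infinite and finitely generated.

\paragraph{From bilinear maps to arithmetic.}
The method of \cite{GMO}, which goes back to Myasnikov \cite{My}, interprets a ring of scalars of a bilinear map $f:A\times B\to C$. An endomorphism is recorded by its values on a finite generating set, and the product of two self-adjoint endomorphisms is read off from $f$. We keep this way of multiplying. In place of generators we use a \emph{form of $f$}, that is, a map $\beta=\lambda\circ f$ where $\lambda$ is additive and takes values in a division ring. Its \emph{rank} is the supremum of the ranks of the matrices $(\beta(x_i,y_j))$, and we put $\Ann\beta=\{c\in\Lambda\mid\beta(cA,B)=0\}$.

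\begin{theorem}\label{t:bilinear}
Let $f:A\times B\to C$ be a $\Lambda$-bilinear map between arbitrary $\Lambda$-modules. Suppose that $f$ has a form $\beta$ of finite rank over a stably Noetherian division ring $\Delta$, with $\Lambda/\Ann\beta$ infinite. Then there is a global field $k$, of the same characteristic as $\Delta$, such that $\D(k)$ is Karp-reducible to $\D(A,B,C;f,\Lg)$.
\end{theorem}

Here $\Lg$ is the language of additive groups. The difficulty is that the kernel of $\lambda$ need not be definable. We therefore place a definable set of tuples between two rings. It receives a map from $\Lambda$, which supplies solutions, and it maps to a matrix ring, which constrains them. Requiring the unknowns to commute with suitable constants replaces the matrix ring by one fixed field. We then use systems that are solvable in this field only when they are solvable in $\Z$ or $\F_p[t]$.

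For finitely presented algebras, the multiplication is free outside a finitely generated submodule. This makes the relevant kernel definable, and gives e-interpretations. In the torsion case it allows us to shrink any solution to one of bounded depth, which gives the algorithm.

\section{Preliminaries}

\subsection{Interpretability by systems of equations}

A set of tuples in a possibly multi-sorted structure $M$ is \emph{e-definable} if it is a projection of the solution set of a finite system of equations with constants. An \emph{e-interpretation} of a ring $O$ in $M$ is a surjection from an e-definable set onto $O$, under which equality and the graphs of addition and multiplication have e-definable preimages. E-interpretations can be composed. An e-interpretation of a finitely generated ring $O$ in $M$ gives a \emph{Karp reduction}, that is, a polynomial-time many-one reduction, of $\D(O)$ to $\D(M)$. See \cite[Section 2.1]{GMO}.

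\subsection{The Diophantine problem in global fields and their rings of integers}

Let $O$ be $\Z$ or $\F_p[t]$, and let $K$ be its field of fractions. For a finite extension $k$ of $K$, let $O_k$ be the integral closure of $O$ in $k$. Every finitely generated subring of $k$ lies in $O_k[1/N]$ for some nonzero $N\in O$. We use the following known results.

\begin{theorem}\label{t:known}
\leavevmode
\begin{enumerate}
\item $O$ is e-definable in $O_k$.
\item $\Z$ is e-interpretable in $O$, and $\D(O)$ is undecidable.
\item If $k$ has positive characteristic, then $\D(k)$ is undecidable.
\end{enumerate}
\end{theorem}

Item 1 is \cite[Theorem 1.2]{KP} and \cite[Corollary 1.2]{ABHS} for number fields. For function fields it is due to Shlapentokh \cite{Sh93}; see also \cite[Section 5]{GMO}. Item 2 follows from \cite{Mat} and from Demeyer's theorem \cite{Dem} that recursively enumerable relations on $\F_p[t]$ are e-definable. Item 3 is due to Pheidas, Videla, Shlapentokh and Eisentr\"ager; see \cite[Chapter 10]{ShB}.

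We need variants of these results in which solutions are found in a small ring and excluded in a large one. Definitions of $\Z$ with witnesses in $\Z$ appear in \cite{BB} for totally real fields. The following two propositions are proved in the appendix.

\begin{proposition}\label{p:def}
Let $k$ be a finite extension of $K$.
\begin{enumerate}
\item There is a system $\NZ(x)$ over $O$ that holds in $O$ for every nonzero $x\in O$, and fails in $k$ for $x=0$.
\item Let $\Omega=O_k[1/N]$. There is a system $\Def(x)$ over $O$ that holds in $O$ for every $x\in O$, and holds in $\Omega$ only for $x\in O$. Under \textup{(NF)} the same is true for $\Omega=k$ when $k$ is a number field.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{p:field}
Let $L$ be a finitely generated field containing $O$. There are a finite extension $k$ of $K$ and a polynomial-time map $\Sigma\mapsto\Sigma'$ from systems over $k$ to systems over $O$ such that the following are equivalent: $\Sigma$ is solvable in $k$; $\Sigma'$ is solvable in $O$; $\Sigma'$ is solvable in $L$.
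\end{proposition}

\subsection{Notation and conventions}

\paragraph{1.} All our undecidability statements hold for systems whose constants lie in a fixed finite set. They therefore make sense for uncountable structures. In the decidability statements all constants are allowed, and are given as terms in the generators.

\paragraph{2.} A system $\Sigma(x)$ may have unknowns besides $x$. It \emph{holds} in a ring, for a given value of $x$, if these other unknowns can be assigned values in that ring so as to give a solution.

\paragraph{3.} A system is \emph{elementary} if each equation has the form $u=v+w$, $u=vw$ or $u=c$, where $u,v,w$ are unknowns and $c$ is one of a fixed finite set of generators. In $\Lal$ we also allow $u=\gamma v$ with $\gamma\in\Lambda$. Any system can be made elementary in polynomial time by adding unknowns. For $\Z$ we use the generator $1$, and for $\F_p[t]$ the generators $1$ and $t$.

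\paragraph{4.} The residue field of a prime $\p$ of $\Lambda$ is $\kappa(\p)$. For a map $f$ of two variables and $n$-tuples $x,y$, we write $f(x,y)$ for the matrix $(f(x_i,y_j))_{i,j}$.

\section{From bilinear maps to rings of integers and global fields}

In this section $f:A\times B\to C$ is a $\Lambda$-bilinear map between arbitrary modules, and $\cF=(A,B,C;f,\Lg)$. We fix a form $\beta=\lambda\circ f$ over a division ring $\Delta$ of characteristic $p\geq0$. The additive map $\lambda$ need only be defined on the subgroup generated by $f(A,B)$, which is a submodule of $C$. We assume that $\beta$ has finite rank $n$ and that $\Lambda/\Ann\beta$ is infinite. In particular $n\geq1$.

\subsection{Adjoint pairs of a form of finite rank}

Choose $a\in A^n$ and $b\in B^n$ such that $G=\beta(a,b)$ is invertible, and put
\[
\cS=\{s=(x_s,y_s)\in A^n\times B^n\mid f(x_s,b)=f(a,y_s)\}.
\]
This is a $\Lambda$-module, it is e-definable in $\cF$, and it contains $\one=(a,b)$. For $s,s'\in\cS$ define
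\[
s*s'=f(x_s,y_{s'}),\qquad \rho(s)=\beta(x_s,b)G^{-1}=\beta(a,y_s)G^{-1}\in M_n(\Delta).
\]
Note that $s*s'$ is a matrix with entries in $C$, and not an element of $\cS$.

\begin{lemma}\label{l:rho}
\leavevmode
\begin{enumerate}
\item The map $\rho$ is additive, $\rho(\one)=1$, and $\lambda(s*s')G^{-1}=\rho(s)\rho(s')$ for all $s,s'\in\cS$.
\item For $c,c'\in\Lambda$ and $s\in\cS$ we have $(c\one)*s=s*(c\one)$ and $(c\one)*(c'\one)=(cc'\one)*\one$.
\item The map $\eta:\Lambda\to M_n(\Delta)$, $\eta(c)=\rho(c\one)$, is a unitary ring homomorphism with kernel $\Ann\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in A^n$ and $y\in B^n$ the block matrix
\[
\begin{pmatrix}G&\beta(a,y)\\ \beta(x,b)&\beta(x,y)\end{pmatrix}
\]
has rank $n$. Eliminating the lower left block gives
\begin{equation}\label{e:schur}
\beta(x,y)=\beta(x,b)G^{-1}\beta(a,y).
\end{equation}
This proves Item 1. Item 2 follows from bilinearity and from the equality $s*\one=\one*s$ that defines $\cS$. These two items show that $\eta$ is a homomorphism, and clearly $\Ann\beta\subseteq\ker\eta$. Conversely, suppose that $\beta(ca,b)=0$. By \eqref{e:schur}, $\beta(a,cy)=\beta(ca,y)=0$ for all $y$. By \eqref{e:schur} again, $\beta(cx,y)=\beta(x,cy)=0$ for all $x$ and $y$.
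\end{proof}

If $p=0$, put $\tau=0$ and $O=\Z$. If $p>0$, then $\eta(\Lambda)$ is an infinite finitely generated commutative $\F_p$-algebra. We can thus choose $\tau\in\Lambda$ such that $t=\eta(\tau)$ is transcendental over $\F_p$, and we put $O=\F_p[t]$. In both cases $\eta$ maps the subring $\Z[\tau]$ of $\Lambda$ onto $O\subseteq M_n(\Delta)$, with kernel $p\Z[\tau]$.

A \emph{commuting set} is a finite set $X\subseteq\cS$ that contains $\tau\one$ and satisfies $s*s'=s'*s$ for all $s,s'\in X$. By Lemma \ref{l:rho}, the unitary subring $\Theta_X$ generated by $\rho(X)$ is commutative and contains $O$.

Given a commuting set $X$ and an elementary system $\Sigma$ over $O$, we form a system $\Sigma_X$ in $\cF$ as follows. The unknowns of $\Sigma$ now range over $\cS$, and together with $X$ they are required to form a commuting set. The equations $u=v+w$, $u=vw$, $u=1$ and $u=t$ are replaced by
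\[
u+pz=v+w,\qquad (u+pz)*\one=v*w,\qquad u+pz=\one,\qquad u+pz=\tau\one,
\]
respectively, with a new unknown $z\in\cS$ for each equation. This takes polynomial time and uses a fixed finite set of constants. If $\Sigma$ is not elementary, we first make it so.

\begin{lemma}\label{l:translate}
\leavevmode
\begin{enumerate}
\item If $c_1,\dots,c_r\in\Z[\tau]$ and $(\eta(c_i))_i$ solves $\Sigma$, then $(c_i\one)_i$ satisfies $\Sigma_X$.
\item If $(s_i)_i$ satisfies $\Sigma_X$, then $X'=X\cup\{s_1,\dots,s_r\}$ is a commuting set and $(\rho(s_i))_i$ solves $\Sigma$ in $\Theta_{X'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Item 1 the equations hold for the $c_i$ modulo $p\Z[\tau]$. By Item 2 of Lemma \ref{l:rho} we can therefore take each $z$ in $\Z[\tau]\one$, and the commutation equations hold. Item 2 follows from Item 1 of that lemma, since $\rho(pz)=0$.
\end{proof}

\subsection{E-interpreting a ring of integers}

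\begin{definition}
A form $\beta=\lambda\circ f$ of finite nonzero rank over a global field $\kappa$ is \emph{arithmetic} if
\begin{enumerate}
\item $\lambda$ is $\Lambda$-linear with respect to a ring homomorphism $\Lambda\to\kappa$ with infinite image, and
\item the values of $\beta$ lie in a finitely generated subring of $\kappa$.
\end{enumerate}
We write $\q$ for the kernel of $\Lambda\to\kappa$. Thus $\q=\Ann\beta$.
\end{definition}

\begin{theorem}\label{t:arith}
If $\beta$ is arithmetic, then $\D(O)$ is Karp-reducible to $\D(\cF)$. Suppose moreover that
\begin{itemize}
\item[$(\dagger)$] for all $a'\in A$ and $b'\in B$ with $\beta(A,b')\neq0$, the set $\{x\in A\mid f(x,b')\in f(a',B)\}$ spans a finite-dimensional subspace of $A\otimes_\Lambda\kappa(\q)$.
\end{itemize}
Then $O$ is e-interpretable in $\cF$. If $\kappa$ is a number field and \textup{(NF)} holds, both conclusions remain true without the condition on the values of $\beta$.
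\end{theorem}

\begin{proof}
\emph{Step 1: a map to a fixed ring.} Here $\eta(c)$ is the scalar matrix given by the image of $c$ in $\kappa$. Hence $O\subseteq\kappa$, and $\kappa$ is a finite extension of $K$. Choose a commuting set $X$ for which the commutative $\kappa$-algebra $E=\kappa\Theta_X\subseteq M_n(\kappa)$ has the largest possible dimension. Put
\[
\cZ=\{s\in\cS\mid s*s'=s'*s\text{ for all }s'\in X\}.
\]
This is an e-definable subgroup of $\cS$ containing $\Lambda\one$. If $s\in\cZ$, then $X\cup\{s\}$ is a commuting set, so $\rho(s)\in E$ by maximality. Let $\chi:E\to k$ be the quotient by a maximal ideal. Then $k$ is a finite extension of $\kappa$. Define $\theta=\chi\circ\rho:\cZ\to k$.

The entries of all the matrices $\rho(s)$ lie in one finitely generated ring, hence in some $O_\kappa[1/N]$. By the Cayley--Hamilton theorem, $\theta$ takes values in $\Omega=O_k[1/N]$. For the last sentence of the theorem we take $\Omega=k$ instead. By Lemma \ref{l:translate}, $\theta$ carries any tuple satisfying a system $\Sigma_X$ to a solution of $\Sigma$ in $\Omega$. Let $\NZ$ and $\Def$ be given by Proposition \ref{p:def} for $k$ and $\Omega$.

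\smallskip
\emph{Step 2: the reduction.} Given a system $\Sigma$ over $O$, let $\Sigma^+$ be obtained by adding $\Def(u)$ for each unknown $u$. If $\Sigma$ is solvable in $O$, then so is $\Sigma^+$, and hence $\Sigma^+_X$ is solvable in $\cF$. If $\Sigma^+_X$ is solvable, then $\Sigma^+$ has a solution in $\Omega$, and in this solution the unknowns of $\Sigma$ take values in $O$. This proves the first assertion.

\smallskip
\emph{Step 3: the kernel.} Assume $(\dagger)$, and let $\cZ_0=\ker\theta$. We show that $\cZ_0$ is e-definable. The $i$-th coordinate $x$ of any $x_s$ satisfies $f(x,b_1)\in f(a_i,B)$, and $\beta(A,b_1)\neq0$ because $G$ is invertible. So the tuples $x_s$ span a finite-dimensional subspace of $A^n\otimes\kappa(\q)$. Choose $z_1,\dots,z_m\in\cZ_0$ such that the $x_{z_i}$ span the same subspace as all the $x_z$ with $z\in\cZ_0$. Let $q_1,\dots,q_r$ generate $\q$. We claim that an element $u\in\cZ$ lies in $\cZ_0$ if and only if there are $d,c_i\in\cZ$ and $w_j\in A^n$ such that $\NZ_X(d)$ holds and
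\begin{equation}\label{e:kernel}
u*d=\sum_i z_i*c_i+\sum_j f(w_j,q_jb).
\end{equation}
This is a system in $\cF$, as the $z_i$ and the $q_jb$ are tuples of constants.

Suppose that such elements exist. Apply $\lambda$ to \eqref{e:kernel} and multiply on the right by $G^{-1}$. The last sum disappears, and we get $\rho(u)\rho(d)=\sum\rho(z_i)\rho(c_i)$. Applying $\chi$ gives $\theta(u)\theta(d)=0$. Since $\theta(d)\neq0$, we have $u\in\cZ_0$.

Conversely, let $u\in\cZ_0$. The space $A^n\otimes\kappa(\q)$ is the localization of $A^n/\q A^n$ at $\q$. Therefore
\[
\delta x_u=\sum_i\gamma_ix_{z_i}+\sum_jq_jw_j
\]
for some $\delta\in\Lambda\setminus\q$, $\gamma_i\in\Lambda$ and $w_j\in A^n$. The image of $\delta$ in the domain $\Lambda/\q\supseteq O$ is nonzero and algebraic over $K$, so it divides a nonzero element of $O$. After multiplying the relation by an element of $\Lambda$ and changing the $w_j$, we may thus assume that $\delta\in\Z[\tau]\setminus\q$. Now take $d=\delta\one$ and $c_i=\gamma_i\one$. Then \eqref{e:kernel} holds, and so does $\NZ_X(d)$, by Lemma \ref{l:translate}.

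\smallskip
\emph{Step 4: the interpretation.} Let $Y$ be the set of $s\in\cZ$ for which $\Def_X(s)$ holds. It contains $\Z[\tau]\one$, and $\theta(Y)=O$. For $s,s',s''\in Y$, the relations $\theta(s)=\theta(s')$ and $\theta(s)+\theta(s')=\theta(s'')$ say that $s-s'$ and $s+s'-s''$ lie in $\cZ_0$. Finally, $\theta(s)\theta(s')=\theta(s'')$ if and only if there are $v,v',v''\in\cZ$, congruent to $s,s',s''$ modulo $\cZ_0$, with $v*v'=v''*\one$. Indeed, this condition is sufficient by Lemma \ref{l:rho}. For necessity, lift $\theta(s),\theta(s')$ to $c,c'\in\Z[\tau]$, and take $c\one$, $c'\one$ and $cc'\one$.
\end{proof}

\subsection{Forms over division rings}

When $\Delta$ is not commutative, there need not be a commutative subalgebra of largest dimension as in Step 1 above. We replace that step by a countability argument, based on the next lemma.

\begin{lemma}\label{l:vamos}
Suppose that $\Delta$ is stably Noetherian, and let $\Theta$ be a commutative subring of $M_n(\Delta)$ containing $O$. Then there is an $O$-algebra homomorphism from $\Theta$ to a finitely generated field containing $O$.
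\end{lemma}

\begin{proof}
The $(\Theta,\Delta)$-bimodule $\Delta^n$ has finite length, and the annihilators in $\Theta$ of its composition factors have product zero. As $O$ is a domain, some factor $U$ has an annihilator $\p$ with $\p\cap O=0$. Elements of $\Theta$ act on $U$ as bimodule endomorphisms, so each acts either as zero or invertibly. Hence $\Theta/\p$ is a domain, and its field of fractions $L$ embeds in $\operatorname{End}_\Delta(U)\cong M_m(\Delta)$.

The ring $M_m(\Delta)\otimes_\Z L$ is right Noetherian, and it is a nonzero free left module over $L\otimes_\Z L$. Distinct ideals of $L\otimes_\Z L$ therefore generate distinct right ideals, and $L\otimes_\Z L$ is Noetherian. By a theorem of V\'amos \cite[Theorem 11]{Va}, a field extension $L/L_0$ is finitely generated if $L\otimes_{L_0}L$ is Noetherian. Apply this to the prime field $L_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bilinear}]
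We claim that there are a commuting set $X$ and a finitely generated field $L\supseteq O$ with the following property: for every commuting set $X'\supseteq X$ there is an $O$-algebra homomorphism $\Theta_{X'}\to L$.

Up to isomorphism over $O$, there are only countably many finitely generated fields $L_1,L_2,\dots$ containing $O$. If the claim fails, we can choose commuting sets $X_1\subseteq X_2\subseteq\cdots$ such that $\Theta_{X_i}$ has no $O$-algebra homomorphism to $L_i$. Then $\bigcup_i\Theta_{X_i}$ contradicts Lemma \ref{l:vamos}. This proves the claim.

Apply Proposition \ref{p:field} to $L$, and let $\Sigma$ be a system over the resulting field $k$. If $\Sigma$ is solvable, then $\Sigma'$ is solvable in $O$, so $\Sigma'_X$ is solvable in $\cF$ by Lemma \ref{l:translate}. If $\Sigma'_X$ is solvable, then by the same lemma $\Sigma'$ is solvable in some $\Theta_{X'}$, and hence in $L$. So $\Sigma$ is solvable in $k$.
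\end{proof}

\section{Rings and algebras over finitely generated commutative rings}

We now take $f$ to be the multiplication of an algebra $R$. Systems in $\cF$ are then systems in $(R;\Lr)$.

\subsection{Finitely presented algebras}

In a non-associative monomial of length at least two, some submonomial is a product of two generators. Consequently,
\begin{equation}\label{e:ann}
\text{a scalar annihilates $R^2$ as soon as it annihilates all products of two generators.}
\end{equation}

The next lemma is a linear version of the free completion of a partial algebra, as used by Evans \cite{Ev} for word problems; compare also \cite{Zh}. In it the ring of scalars is $\Lambda$ or any field. Fix a finite presentation of $R$. A \emph{core} of $R$ is a finitely generated direct summand of the module $R$ that contains the generators, the products of two generators, and the values of all monomials in the defining relations and of all their submonomials. Over a field a core always exists.

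\begin{lemma}\label{l:retract}
Let $B_0$ be a core of a finitely presented algebra $R$. There is an algebra $T=\bigoplus_{n\geq0}B_n$ with the following properties, where $T_n=B_0\oplus\dots\oplus B_n$.
\begin{enumerate}
\item $T_1$ is the submodule $B_0+B_0B_0$ of $R$, and elements of $B_0$ multiply as they do in $R$.
\item For $n\geq1$, multiplication gives an isomorphism $\bigoplus_{\max(i,j)=n}B_i\otimes B_j\to B_{n+1}$.
\item There are homomorphisms $\iota:R\to T$ and $r:T\to R$ that fix the generators of $R$. In particular $r\iota$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
As $B_0$ is a summand of $R$, it has a complement $B_1$ in $B_0+B_0B_0$. Use Items 1 and 2 to define the remaining $B_n$ and the multiplication. Let $r$ be the inclusion on $T_1$, and extend it recursively by $r(x\otimes y)=r(x)r(y)$. This is a homomorphism. By induction on length, each submonomial of the defining relations has the same value in $T$ as in $R$, and this value lies in $B_0$. So the relations hold in $T$, which gives $\iota$.
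\end{proof}

\begin{corollary}\label{c:field}
Let $R$ be a finitely presented algebra over a field. Then the multiplication map $R\otimes R\to R$ has finite-dimensional kernel. If $R^2\neq0$, there is a homomorphism $\phi$ from $R$ to a finite-dimensional algebra with $\phi(R^2)\neq0$.
\end{corollary}

\begin{proof}
The kernel of $T\otimes T\to T$ lies in $B_0\otimes B_0$, and $\iota$ is injective. This gives the first statement. For the second, compose $\iota$ with the quotient of $T$ by the ideal $\bigoplus_{n\geq1}B_n$. By \eqref{e:ann} some product of two generators is nonzero. It lies in $B_0$, and so it survives in the quotient.
\end{proof}

\begin{proposition}\label{p:form}
Let $R$ be a finitely presented $\Lambda$-algebra, let $I=\Ann_\Lambda(R^2)$, and suppose that $\Lambda/I$ is infinite. Then the multiplication of $R$ has an arithmetic form satisfying $(\dagger)$.
\end{proposition}

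\begin{proof}
Since $\Lambda/I$ is Noetherian and infinite, there is a prime $\p$, minimal over $I$, with $\Lambda/\p$ infinite. By \eqref{e:ann}, $I$ is the annihilator of a finitely generated submodule of $R^2$, so $(R^2)_\p\neq0$. The maximal ideal of $(\Lambda/I)_\p$ is nilpotent, and therefore $R^2\otimes\kappa(\p)\neq0$.

We first construct a nonzero $\Lambda$-linear map $\lambda:R^2\to\kappa(\p)$ whose form $\beta$ has finite rank and takes values in a finitely generated ring. The algebra $\bar R=R\otimes\kappa(\p)$ is finitely presented over $\kappa(\p)$.

If $\bar R^2\neq0$, take $\phi:\bar R\to W$ as in Corollary \ref{c:field}. Let $\lambda$ be induced by a coordinate function on $W$ that does not vanish on $\phi(\bar R^2)$. The rank is at most $\dim W$. The values lie in the ring generated by $\Lambda/\p$, the structure constants of $W$, and the coordinates of the images of the generators.

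If $\bar R^2=0$, let $\lambda$ be induced by any nonzero functional on $R^2\otimes\kappa(\p)$. Being $\Lambda$-bilinear, $\beta$ factors through a bilinear form on $\bar R$. The image of $R$ in $\bar R$ is the $\Lambda$-span of the generators. So the rank is finite, and the values lie in a finitely generated $\Lambda$-module.

In both cases the values of $\beta$, and hence those of $\lambda$, lie in $\Gamma=(\Lambda/\p)[1/g]$ for some $g\neq0$. We may choose $g$ so that one value of $\beta$ is a unit. The infinite finitely generated domain $\Gamma$ has a quotient domain of Krull dimension one, whose field of fractions $\kappa$ is a global field. Compose $\lambda$ with $\Gamma\to\kappa$. The new form is nonzero, and it has finite rank because vanishing minors still vanish. Also $\kappa=\kappa(\q)$, where $\q$ is the kernel of $\Lambda\to\kappa$. Hence the new form, which we again call $\beta$, is arithmetic.

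It remains to check $(\dagger)$. Let $P$ be the kernel of the multiplication map of $R'=R\otimes\kappa$. It is finite-dimensional by Corollary \ref{c:field}. If $\beta(R,b')\neq0$, then $b'$ has nonzero image in $R'$, so $\xi(b')=1$ for some functional $\xi$ on $R'$. If $xb'=a'y$, then $x\otimes b'-a'\otimes y$ lies in $P$. Applying $\mathrm{id}\otimes\xi$ shows that the image of $x$ lies in the finite-dimensional space $\kappa a'+(\mathrm{id}\otimes\xi)(P)$.
\end{proof}

\begin{proof}[Proof of Item 1 of Theorem \ref{t:algebras}]
By Proposition \ref{p:form} and Theorem \ref{t:arith}, $O$ is e-interpretable in $(R;\Lr)$. Here $O=\F_p[t]$ if $\Lambda$ has positive characteristic. Now use Item 2 of Theorem \ref{t:known}.
\end{proof}

\subsection{The decidable case}

In this subsection $R$ is a finitely presented $\Lambda$-algebra, $I=\Ann_\Lambda(R^2)$, and $m=|\Lambda/I|$ is finite.

\begin{lemma}\label{l:core}
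If $\Lambda$ is locally principal, then every module annihilated by a power of $I$ is a direct sum of cyclic modules, and $R$ has a core.
\end{lemma}

\begin{proof}
Each $\Lambda/I^e$ is a finite principal ideal ring. By K\"othe's theorem \cite{Ko}, every module over such a ring is a direct sum of cyclic modules.

Let $H\supseteq R^2$ consist of the elements of $R$ annihilated by some power of $I$. The module $R/R^2$ is finitely generated, hence so are $H/R^2$ and $Q=R/H$. Thus a single power of $I$ annihilates $H$, and no nonzero element of $Q$ is annihilated by $I$.

Let $\m$ be a maximal ideal. If $I\not\subseteq\m$, then $H_\m=0$. If $I\subseteq\m$, then no nonzero element of $Q_\m$ is annihilated by $\m$. The ring $\Lambda_\m$ is either a discrete valuation ring or Artinian, and accordingly $Q_\m$ is free or zero. So $\operatorname{Ext}^1_\Lambda(Q,H)$ vanishes at every maximal ideal, and $R\cong Q\oplus H$. As $H$ is a direct sum of cyclic modules, every finite subset of $R$ lies in a finitely generated direct summand.
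\end{proof}

Suppose that $R$ has a core, and let $T$ be as in Lemma \ref{l:retract}. The ideal $I$ annihilates $B_0B_0$, hence $B_1\cong T_1/B_0$, hence every $B_n$ with $n\geq1$. In particular $IT^2=0$. We also have $T_{n+1}=T_1+T_nT_n$ for $n\geq1$.

\begin{lemma}\label{l:small}
Let $\Lambda$ be locally principal. If an elementary system in $s$ unknowns, with constants in $B_0$, has a solution in $T$, then it has one in $T_h$, where $h=1+m^{s+1}$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_s$ be a solution. We first construct a linear map $\pi$ that fixes the solution and vanishes on all but a bounded number of the $B_n$.

Write each $B_n$ with $n\geq2$ as a direct sum of cyclic modules $\Lambda b$, and call $n$ the \emph{level} of these generators $b$. The \emph{type} of $b$ consists of the ideal $\Ann b$ together with the coefficients of $b$ in $u_1,\dots,u_s$, which lie in $\Lambda/\Ann b$. We consider only those types that occur and have a nonzero coefficient. The principal ideal ring $\Lambda/I$ has at most $m$ ideals, so there are at most $m^{s+1}$ such types. Each of them belongs to finitely many generators.

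For each such type $\sigma$, let $e_\sigma$ be the sum of the generators of type $\sigma$, and let $b_\sigma$ be one of them of maximal level. Define a $\Lambda$-linear map $\pi:T\to T$ that is the identity on $T_1$, sends each $b_\sigma$ to $e_\sigma$, and sends all other generators $b$ to $0$. It is well defined, since $e_\sigma$ and $b_\sigma$ have the same annihilator. By the choice of $b_\sigma$ we have $\pi(T_n)\subseteq T_n$ for all $n$. Moreover $\pi(e_\sigma)=e_\sigma$. Each $u_i$ lies in $T_1+\sum_\sigma\Lambda e_\sigma$, so $\pi(u_i)=u_i$.

Next define a $\Lambda$-linear map $\psi:T\to T$ as the identity on $T_1$, and recursively on $B_{n+1}$ by
\begin{equation}\label{e:psi}
\psi(xy)=\psi(\pi x)\,\psi(\pi y)
\end{equation}
for $x\in B_i$ and $y\in B_j$ with $\max(i,j)=n\geq1$. This is legitimate by Item 2 of Lemma \ref{l:retract}, because $\pi x,\pi y\in T_n$. Equation \eqref{e:psi} also holds for $x,y\in B_0$, and so it holds for all $x,y\in T$. In particular $\psi(u_iu_j)=\psi(u_i)\psi(u_j)$. As $\psi$ is linear and fixes the constants, $\psi(u_1),\dots,\psi(u_s)$ is again a solution.

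Let $j(n)$ be the number of the $b_\sigma$ of level at most $n$. We show by induction on $n\geq1$ that $\psi\pi(T_n)\subseteq T_{1+j(n)}$. This is clear for $n=1$. If $j(n+1)=j(n)$, then $\pi(B_{n+1})=0$ and there is nothing to prove. Otherwise \eqref{e:psi} gives
\[
\psi\pi(T_{n+1})\subseteq\psi(T_1+T_nT_n)\subseteq T_1+T_{1+j(n)}T_{1+j(n)}=T_{2+j(n)}\subseteq T_{1+j(n+1)}.
\]
Since $j(n)\leq m^{s+1}$, each $\psi(u_i)=\psi\pi(u_i)$ lies in $T_h$.
\end{proof}

\begin{proof}[Proof of Item 2 of Theorem \ref{t:algebras}]
Let $\Sigma$ be an elementary system whose constants are generators of $R$. If $R$ is finitely generated as a module, take $B_0=R$, so that $T=T_0=R$, and put $h=0$. Otherwise take a core from Lemma \ref{l:core} and $h$ from Lemma \ref{l:small}. By Item 3 of Lemma \ref{l:retract}, $\Sigma$ is solvable in $R$ if and only if it is solvable in $T$, hence if and only if it has a solution in $T_h$.

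Presentations of $B_0$ and $B_1$, and the multiplication $B_0\times B_0\to T_1$, are finite data independent of $\Sigma$. From them we compute presentations of $B_2,\dots,B_{h+1}$ and the multiplication $T_h\times T_h\to T_{h+1}$. We also list a finite set containing representatives of all cosets of $IT_h$ in $T_h$. Let $q_1,\dots,q_r$ generate $I$.

For each way of assigning a representative $u_0$ to every unknown $u$, substitute $u=u_0+\sum_jq_ju_j$, with new unknowns $u_j\in T_h$. Since $IT^2=0$, each product $vw$ becomes the constant $v_0w_0$. Thus $\Sigma$ has a solution in $T_h$ if and only if one of finitely many systems of linear equations in finitely presented $\Lambda$-modules is solvable. Writing $\Lambda$ as a quotient of a polynomial ring over $\Z$, we decide this by Gr\"obner bases \cite[Chapter 4]{AL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rings}]
By \eqref{e:ann}, $A^2$ is a torsion group if and only if $\Ann_\Z(A^2)\neq0$. The ring $\Z$ is locally principal. So Theorem \ref{t:algebras} shows that Item 1 implies Item 2, and that Item 3 implies Item 1. Item 2 implies Item 3 because $\D(\Z)$ is undecidable.
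\end{proof}

\subsection{Necessity of the hypotheses}

\begin{proof}[Proof of Item 1 of Theorem \ref{t:sharp}]
Replacing $\Lambda$ by a quotient, we may assume that it is a finite local ring with $\m^2=0$, and that $\m$ has a basis $\epsilon_1,\epsilon_2$ over $\F=\Lambda/\m$. A finitely presented algebra over this quotient is also finitely presented over the original ring. Let $F$ be the free $\Lambda$-algebra on $x$ and $a$, and let $R$ be its quotient by the single relation
\[
\epsilon_1a=\epsilon_2(xa).
\]

Let $\phi:F\to\F[t]$ be the $\Lambda$-algebra homomorphism with $\phi(x)=t$ and $\phi(a)=1$. As $F$ is a free module, the formula $\lambda(\epsilon_1u+\epsilon_2v)=t\phi(u)+\phi(v)$ defines a $\Lambda$-linear map $\m F\to\F[t]$. It satisfies $\lambda(wz)=\lambda(zw)=\phi(w)\lambda(z)$ for $w\in F$ and $z\in\m F$. So its kernel is an ideal of $F$, and this ideal contains the relator. Hence $\lambda$ descends to $\m R$, and $\phi$ descends to $R$. For $e=\epsilon_2a$ we have $\lambda(ez)=\phi(z)$ for all $z\in R$.

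Put $a_0=a$ and $a_{i+1}=xa_i$. By induction $\epsilon_1a_i=\epsilon_2a_{i+1}$ in $R$. Therefore
\[
\epsilon_2a_ia_{j+1}=\epsilon_1a_ia_j=\epsilon_2a_{i+1}a_j,\qquad\text{and so}\qquad\epsilon_2a_ia_j=\epsilon_2a_{i+j}a.
\]
For $g=\sum c_it^i\in\F[t]$, put $\hat g=\sum\tilde c_ia_i$, where $\tilde c_i\in\Lambda$ lifts $c_i$. Given an elementary system $\Sigma$ over $\F[t]$, replace the equations $u=v+w$, $u=vw$ and $u=g$ by
\[
eu=e(v+w),\qquad e(ua)=e(vw),\qquad eu=e\hat g.
\]
The map $g\mapsto\hat g$ carries solutions of $\Sigma$ to solutions of the new system. This follows from the identities above, from $ez=a(\epsilon_2z)$, and from $\epsilon_2\m=0$. Conversely, applying $\lambda$ shows that $\phi$ carries solutions of the new system to solutions of $\Sigma$. Since $\D(\F[t])$ is undecidable \cite{Den}, so is $\D(R;\Lr)$.
\end{proof}

The second example is built in stages, in the manner usual for existentially closed structures \cite{Ho}. Step (c) below is a linear form of the closure procedure of \cite{Ev}.

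\begin{proof}[Proof of Item 2 of Theorem \ref{t:sharp}]
A \emph{stage} consists of a finite-dimensional $\Q$-vector space $W$, an element $x\in W$, a subspace $P\subseteq W\otimes W$, a linear map $\mu:P\to W$, and a finite list of elements of $W$ called \emph{words}. Each word is $x$, or is $\mu(v\otimes w)$ for earlier words $v,w$ with $v\otimes w\in P$. If $U$ is the span of the words, call $(\dim U)^2-\dim P$ the \emph{surplus}. We begin with $W=U=\Q x\neq0$ and $P=0$, and we extend stages in three ways.

If the surplus is positive, there are words $v,w$ with $v\otimes w\notin P$. We may adjoin $v\otimes w$ to $P$, give it any value, and add this value to the list of words.
\begin{itemize}
\item[(a)] Taking a new basis vector as the value increases the surplus.
\item[(b)] Taking a prescribed element of $W$ makes that element a word, and lowers the surplus by at most one.
\end{itemize}
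The third step decides a system.
\begin{itemize}
\item[(c)] Let $\Sigma$ be an elementary system whose only constant is $x$. Form $W'$ by adjoining its unknowns to $W$ as new basis vectors. Let $H\subseteq(W'\otimes W')\oplus W'$ be spanned by the graph of $\mu$ and by the pairs $(0,u-v-w)$, $(v\otimes w,u)$ and $(0,u-x)$ that correspond to the equations. By linear algebra, compute the least subspace $J\subseteq W'$ such that
\[
(\xi,z)\in H\text{ and }\xi\in J\otimes W'+W'\otimes J\quad\Longrightarrow\quad z\in J.
\]
A solution of $\Sigma$ in a $\Q$-algebra extending $(W,\mu)$ defines a linear map on $W'$ that is injective on $W$. Its kernel has the displayed property, and so contains $J$. Hence, if $J\cap W\neq0$, no such algebra contains a solution. We then answer ``no'' and change nothing.

If $J\cap W=0$, then $W$ embeds in $W'/J$, and the image of $H$ is the graph of a partial multiplication on $W'/J$ that extends $\mu$. The images of the unknowns solve $\Sigma$. We pass to this stage and answer ``yes''. The surplus drops by at most the number of equations.
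\end{itemize}

Carry out an effective sequence of steps in which every system is treated by (c), and every element of every stage is treated by (b). Before each of these steps, apply (a) often enough to keep the surplus positive. Let $A$ be the union of the spaces $W$, and extend the union of the maps $\mu$ linearly to $A\otimes A$. Every element of $A$ is a monomial in $x$, so $x$ generates $A$ as a ring. Clearly $A$ is torsion-free and $A^2\neq0$. To decide a system, make it elementary and run the construction until that system is treated.
\end{proof}

\subsection{Rings and algebras without finiteness conditions}

\begin{proof}[Proof of Theorem \ref{t:covers}]
By Proposition \ref{p:form}, the multiplication of $R$ has an arithmetic form. Its pullback to $\widetilde R$ has the same rank and the same values, and so is arithmetic. Apply the first assertion of Theorem \ref{t:arith}, and Item 2 of Theorem \ref{t:known}.
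\end{proof}

\begin{proof}[Proof of Corollary \ref{c:linear}]
Some coordinate of $\phi(xy)$ is a nonzero form of finite rank on $A$. As $A$ is finitely generated, its values lie in a finitely generated domain $\Gamma$ of characteristic zero. We may assume that one value is a unit. By the Nullstellensatz, $\Gamma\otimes\Q$ maps onto a number field. Composing with this map gives an arithmetic form for $\Lambda=\Z$, and Theorem \ref{t:arith} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rank}]
Take $\Lambda=\Z$. For Item 1, choose a functional on $A\otimes\Q$ that is nonzero on the image of $A^2$. The associated form has finite nonzero rank, and $(\dagger)$ is automatic. Apply the last sentence of Theorem \ref{t:arith}.

For Item 2, some coordinate of $\phi(xy)$ is a nonzero form $\beta$ of finite rank over a finitely generated field, and $\Ann\beta=0$. Theorem \ref{t:bilinear} reduces $\D(k)$ to $\D(A;\Lr)$ for a number field $k$, and $\D(k)$ is undecidable by (NF).
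\end{proof}

\subsection{Associative rings with a stably Noetherian image}

We use two standard facts about a right Noetherian ring. Some finite product of its prime ideals is zero. By Goldie's theorem, each of its prime quotients has a ring of fractions of the form $M_n(\Delta)$, with $\Delta$ a division ring.

\begin{proof}[Proof of Theorem \ref{t:noeth}]
Let $r\in R$ be such that $\phi(r)$ generates an infinite unitary subring. If $S$ has characteristic zero, let $\bar S$ be any prime quotient of $S\otimes\Q$.

Suppose that $S$ has characteristic $m>0$. Then the image of $\phi(r)$ in $S/pS$ is transcendental over $\F_p$ for some prime $p\mid m$. Otherwise there would be monic polynomials $g_p\in\Z[t]$ with $g_p(\phi(r))\in pS$, a product of powers of them would vanish at $\phi(r)$, and $\phi(r)$ would generate a finite ring. Since a finite product of primes of $S/pS$ is zero, $\phi(r)$ remains transcendental in some prime quotient $\bar S$.

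In both cases let $M_n(\Delta)$ be the ring of fractions of $\bar S$, and let $\bar\phi:R\to M_n(\Delta)$ be the induced map. Quotients and Ore localizations of stably Noetherian rings are stably Noetherian \cite[Section 3]{Rog}. Hence so is $M_n(\Delta)$, and so is $\Delta$.

The centralizer $Z$ of $r$ in $R$ is e-definable. It is an algebra over $\Lambda=\Z[t]$, with $t$ acting as $r$. Each matrix entry $\beta_{ij}(x,y)=\bar\phi(xy)_{ij}$ is a form of rank at most $n$ of the multiplication of $Z$. The intersection of the ideals $\Ann\beta_{ij}$ is $\{g\in\Z[t]\mid g(\bar\phi(r))=0\}$, which has infinite index. So one of these ideals has infinite index. Theorem \ref{t:bilinear} now gives the reduction, and the statements on undecidability follow from Item 3 of Theorem \ref{t:known} and from (NF).

It remains to find an element generating an infinite unitary subring when $S$ is infinite and finitely generated. In characteristic zero take $1$. In positive characteristic, some $S/pS$ is infinite. Being right Noetherian, it has an infinite prime quotient $\bar S$. Suppose that $\bar S$ is algebraic over $\F_p$. Then its regular elements are invertible, so $\bar S=M_n(\Delta)$ with $\Delta$ algebraic over $\F_p$. By Jacobson's theorem $\Delta$ is commutative. Hence all finitely generated subrings of $\bar S$ are finite, a contradiction. So some element of $S$ has transcendental image in $\bar S$.
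\end{proof}

\section{Appendix: Diophantine definitions with witnesses in \texorpdfstring{$O$}{O}}

Here we prove Propositions \ref{p:def} and \ref{p:field}. We control integrality by traces of elements of prescribed norm in a division algebra. This idea is due to Eisentr\"ager \cite{Eis05} and Poonen \cite{Po} for quaternion algebras, and to Dittmann \cite{Dit} in prime degree. We need in addition that all witnesses lie in $O$. The facts used about central simple algebras and their orders can be found in \cite{Re}.

Fix a finite extension $k$ of $K$, and an odd prime $\ell>[k:K]$ different from the characteristic. Let $S$ be a finite set of at least two primes of $O$. By the Albert--Brauer--Hasse--Noether theorem there is a central division $K$-algebra $D_S$ of degree $\ell$ that is ramified exactly at $S$. All local degrees of $k/K$ are less than $\ell$. So $D_S$ remains a division algebra over the completion of $k$ at each prime above $S$, and hence over $k$. In an $O$-basis of a maximal order, the reduced norm and reduced trace are forms $\nu_S$ and $\tr_S$, of degrees $\ell$ and $1$, in $\ell^2$ variables over $O$.

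Let $L$ be a field with a valuation ring $V\supseteq K$ whose residue field is $k$. We allow $L=V=k$. Since $\nu_S$ has no nontrivial zero over $k$, the valuation $v$ satisfies
\begin{equation}\label{e:val}
v(\nu_S(z))=\ell\min_iv(z_i)\qquad\text{for all nonzero }z\in L^{\ell^2}.
\end{equation}

\begin{lemma}\label{l:int}
Let $N\in O$ be nonzero. There are systems $\NZ(x)$ and $\Int(x)$ over $O$ with the following properties, for all $L$ and $V$ as above.
\begin{enumerate}
\item $\NZ(x)$ holds in $O$ for all nonzero $x\in O$, and $\NZ(0)$ fails in $L$.
\item $\Int(x)$ holds in $O$ for all $x\in O$. If it holds in $L$, then $x\in V$, and the residue of $x$ is integral at each prime of $O_k$ dividing $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint sets $S_1,S_2$ as above. Let $\NZ(x)$ be the system
\[
\nu_{S_1}(z)\nu_{S_2}(z')=xw,\qquad\sum_iz_iy_i=1+xw',\qquad\sum_iz'_iy'_i=1+xw''.
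\]
For $x=0$ it forces $z,z'\neq0$, and so it has no solution in $L$, by \eqref{e:val}. For nonzero $x\in O$ we must solve three congruences modulo $x$. By the Chinese remainder theorem, it suffices to do so modulo a prime power $\pi^e$. By symmetry assume $\pi\notin S_1$. Modulo $\pi^e$, the maximal order of $D_{S_1}$ is $M_\ell(O/\pi^e)$, and $\nu_{S_1}$ is the determinant. Let $z$ correspond to a matrix unit, and let $z'=(1,0,\dots,0)$. Then $\nu_{S_1}(z)\equiv0$, and both vectors are nonzero modulo $\pi$, as required.

Now let $S$ contain the primes dividing $N$, let $M$ be the product of the primes in $S$, and let $\mathcal R$ be a set of representatives of the finite ring $O/M$. Let $\Int(x)$ be the system
\[
\NZ(d),\qquad\nu_S(z)=d^\ell,\qquad\prod_{r\in\mathcal R}\bigl(d(x-r)-\tr_S(z)\bigr)=0.
\]
Given a solution in $L$, the vector $z/d$ has norm $1$, and $x=r+\tr_S(z/d)$ for some $r\in\mathcal R$. By \eqref{e:val} the coordinates of $z/d$ lie in $V$, so $x\in V$. The residue of $z/d$ is an element of norm $1$ in $D_S\otimes k$. In a division algebra over a local field, an element of norm $1$ is integral. So the trace of this residue is integral at all primes above $S$, and so is the residue of $x$.

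Finally let $x\in O$. For $\pi\in S$ put $q=|O/\pi|$. The field $\F_{q^\ell}$ has $(q^\ell-1)/(q-1)>q$ elements of norm $1$ over $\F_q$, so one of them has degree $\ell$. By the Chinese remainder theorem there is a polynomial
\[
g=Y^\ell-cY^{\ell-1}+\dots-1\in O[Y]
\]
that is irreducible modulo each $\pi\in S$. Only the class of $c$ modulo $M$ matters, so we may take $c=x-r$ with $r\in\mathcal R$. The field $K[Y]/(g)$ has local degree $\ell$ at each prime of $S$. Hence it splits $D_S$, and embeds in $D_S$ as a maximal subfield. The image of $Y$ has reduced norm $1$ and reduced trace $x-r$. Writing its coordinate vector as $z/d$, with entries of $z$ in $O$ and $0\neq d\in O$, gives a solution in $O$.
\end{proof}

We use two standard transformations of systems.

The first is restriction of scalars. The $O$-module $O_k$ has a basis $\omega_1=1,\omega_2,\dots,\omega_r$. For a system $\Sigma$ over $O_k$, let $\Res\Sigma$ be the system over $O$ obtained by substituting $\sum_iu_i\omega_i$ for each unknown $u$ and equating coefficients of the $\omega_i$. Its solutions in $O$ correspond to the solutions of $\Sigma$ in $O_k$. Moreover, a solution of $\Res\Sigma$ in $O_k$ or in $k$ gives a solution $u=\sum_iu_i\omega_i$ of $\Sigma$ in the same ring. Let $\Sigma^\circ$ consist of $\Res\Sigma$ together with $\Int(u_i)$ for each of its unknowns.

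The second clears denominators. For an elementary system $\Sigma$ over $k$, let $\Fr\Sigma$ be obtained by substituting $u'/d$ for each unknown $u$, with one new unknown $d$, clearing all denominators, and adding $\NZ(d)$. This is a system over $O_k$. Every solution of $\Sigma$ in $k$ comes from a solution of $\Fr\Sigma$ in $O_k$, with $d\in O$. Every solution of $\Fr\Sigma$ in $k$ gives a solution of $\Sigma$ in $k$.

\begin{proof}[Proof of Proposition \ref{p:def}]
Item 1 is part of Lemma \ref{l:int}. For Item 2, let $\Sigma(y)$ define $O$ in $O_k$, by Theorem \ref{t:known}. Let $\Def(x)$ consist of $\Sigma^\circ$ and the equations $y_1=x$ and $y_2=\dots=y_r=0$. It holds in $O$ for every $x\in O$. In a solution over $O_k[1/N]$, the conditions $\Int$ force all unknowns of $\Res\Sigma$ into $O_k$. Then $\Sigma(x)$ holds in $O_k$, and so $x\in O$.

For $\Omega=k$, let $\Sigma_0(u)$ define $\Z$ in $k$, by (NF). Let $\Sigma(y)$ consist of $\Fr\Sigma_0$ and the equation $u'=dy$. It holds in $O_k$ for every $y\in\Z$, and it holds in $k$ only for $y\in\Z$. The same construction of $\Def$ then works.
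\end{proof}

\begin{proof}[Proof of Proposition \ref{p:field}]
The field $L$ is a finite extension of a rational function field over $K$. The lexicographic monomial valuation of that function field is trivial on $K$ and has residue field $K$. Extend it to $L$, and let $V$ be the valuation ring. Its residue field $k$ is finite over $K$.

For an elementary system $\Sigma$ over $k$, put $\Sigma'=(\Fr\Sigma)^\circ$, using $N=1$. Each equation and each unknown of $\Sigma$ contributes a block of bounded size, so this takes polynomial time. If $\Sigma$ is solvable in $k$, then $\Fr\Sigma$ is solvable in $O_k$. So $\Sigma'$ is solvable in $O$, and hence in $L$. Conversely, in a solution of $\Sigma'$ in $L$, all unknowns of $\Res\Fr\Sigma$ take values in $V$. Their residues solve $\Res\Fr\Sigma$ in $k$. Hence $\Fr\Sigma$ is solvable in $k$, and so is $\Sigma$.
\end{proof}

\end{document}
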